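# A short proof of the characterization of the delegative Banzhaf index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Grossi proved that five axioms characterize the delegative Banzhaf index of a liquid democracy election. We show that the axioms directly imply a three-term recurrence that lowers the number of agents. Uniqueness follows at once. The proof needs the sum principle only for elections with the same agents, weights and delegations. A second short argument shows that the sum principle is redundant if merged agents may be named freely.

## 1. Introduction

**Previous results.** The main theorem of Zhang and Grossi [11, Theorem 1] says that the delegative Banzhaf index is the only power index satisfying No Power, Maximum Power, Equal Treatment, the Bloc Principle and the Sum Principle. It extends a characterization of the ordinary Banzhaf index by Barua, Chakravarty and Roy [3]. The sum principle goes back to Dubey [6] and Dubey and Shapley [7], and the bloc principle to Lehrer [9].

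The uniqueness proof in [11] has two stages. An induction on the number of minimal winning coalitions reduces the problem to unanimity elections. A second induction, with three cases and three subcases, computes the index on those elections. I know of no other proof of the theorem. The recent axiomatization in [8] concerns a different measure.

For ordinary cooperative games, Casajus [4, 5] gave a brief proof of a related characterization and showed that several standard axioms are redundant. In that setting any two players may be merged. The bloc principle of [11] does not allow this.

**What is new.** We replace both stages by one identity, equation (2) below. It rests on the observation that a coalition either does without agent $i$, does without agent $j$, or counts both.

- The proof uses no minimal winning coalitions and never computes the index of a unanimity election. It has a single induction, on the number of agents.
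- It proves slightly more than the original, since it uses the sum principle only when agents, weights and delegations are held fixed.
- Section 4 gives a separate argument that removes the sum principle, under a convention on names that the main proof does not need.

The intermediate equation (3) is a form of Myerson's balanced contributions property [10]. Combining that property with a merging axiom is a known way to characterize Banzhaf-type values [1, 2]. There the property is assumed. Here it is derived from the axioms of [11] by two uses of the sum principle.

An independent appendix gives a short proof of the equilibrium existence theorem of [11]. No external result is used in any proof.

## 2. Definitions and statement

We write $C+i$ for $C\cup\{i\}$ and $C-i$ for $C\setminus\{i\}$.

**Elections.** A *frame* consists of a finite set $N$ of agents, positive real weights $\omega$, and a delegation map $d:N\to N\cup\{0\}$, where $0$ means abstention. Agent $i$ is a *guru* if $d(i)=i$. She is *active* if the sequence $i,d(i),d(d(i)),\dots$ reaches a guru, and the agents in this sequence then form her *chain*.

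For $C\subseteq N$, let $\widehat C$ be the set of active agents whose chains lie in $C$. These are the agents whose votes count in $C$. The map $C\mapsto\widehat C$ is monotone and idempotent, and $\widehat C\subseteq C$.

A *rule* on a frame is a monotone function $v:2^N\to\{0,1\}$ with $v(C)=v(\widehat C)$ for all $C$. An *election* $V$ is a frame with a rule. In a *quota election*,
$$v(C)=1\iff \omega(\widehat C)\ge\beta,\qquad\text{where }\ \omega(N)/2<\beta\le\omega(N).$$
As in the proof in [11], a quota matters only through the coalitions that it makes winning.

The *delegative Banzhaf index* is
$$\mathsf{DB}_i(V)=2^{1-|N|}\sum_{C\subseteq N-i}\bigl(v(C+i)-v(C)\bigr).$$

Agent $i$ is a *dummy* if $v(C)=v(C-i)$ for all $C$. In particular, inactive agents are dummies. She is a *dictator* if $v(C)=1$ exactly when $i\in C$. Agents $i,j$ are *symmetric* if $v(C+i)=v(C+j)$ for all $C\subseteq N\setminus\{i,j\}$.

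**Composition** [11, Definition 6]. Two elections are *compatible* if their common agents have the same weights and delegations, with one exception: an agent who delegates in one election to someone missing from the other abstains in the other.

For compatible $V_1,V_2$, the elections $V_1\wedge V_2$ and $V_1\vee V_2$ have agent set $N_1\cup N_2$. They inherit the weights and delegations, with a delegation overriding an abstention. Their rules are, respectively, the minimum and maximum of $v_1(C\cap N_1)$ and $v_2(C\cap N_2)$. These are rules because every chain of $V_1$ or $V_2$ is a chain of the combined frame.

**Blocs** [11, Definition 7]. Distinct agents $i,j$ are *linked* if one delegates to the other or both are gurus. Links connect all active agents, since every chain ends at a guru.

For linked $i,j$, the election $V/ij$ replaces them by one agent $ij$. This agent has weight $\omega(i)+\omega(j)$ and receives the delegations that other agents made to $i$ or $j$. If either of $i,j$ is a guru, so is the bloc. Otherwise, say $d(i)=j$, and the bloc takes over the choice $d(j)$. If $i$ and $j$ delegate to each other, a case left undefined in [11], the bloc abstains.

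The rule of $V/ij$ is $(v/ij)(C)=v(C^*)$, where $C^*$ is $C$ with $ij$, if present, replaced by $i$ and $j$. A chain lies in $C^*$ exactly when its merged image lies in $C$. So $v/ij$ is a rule, and a quota election yields the quota election with the same quota, as in [11].

**Axioms.** Zhang and Grossi start from quota elections and also count compositions and blocs as elections. Accordingly, let $\mathbb V$ be any class of elections that contains the quota elections and is closed under these operations.

A *power index* $f$ assigns a real number $f_i(V)$ to each agent $i$ of each $V\in\mathbb V$. In SP below, $f_i(V)$ is read as $0$ if $i$ is not an agent of $V$.

- **NP** (No Power). If $i$ is a dummy, then $f_i(V)=0$.
- **MP** (Maximum Power). If $i$ is a dictator, then $f_i(V)=1$.
- **ET** (Equal Treatment). If $i,j$ are symmetric, then $f_i(V)=f_j(V)$.
- **BP** (Bloc Principle). If $i,j$ are linked, then $f_{ij}(V/ij)=f_i(V)+f_j(V)$.
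- **SP** (Sum Principle). If $V_1,V_2$ are compatible, then $f(V_1\vee V_2)+f(V_1\wedge V_2)=f(V_1)+f(V_2)$.

**Theorem 1.** *A power index on $\mathbb V$ satisfies NP, MP, ET, BP and SP if and only if it is $\mathsf{DB}$. For uniqueness, it suffices to assume SP for pairs of elections on a common frame.*

## 3. Proof of Theorem 1

### The index satisfies the axioms

Let $R$ be a uniformly random subset of $N$. Then
$$\mathsf{DB}_i(V)=\mathbb E\,[v(R+i)-v(R-i)].$$
This gives NP and MP.

The formula remains valid if $R$ is drawn from a larger finite set and $v$ ignores the extra agents. It is linear in $v$, so SP follows from $\max(x,y)+\min(x,y)=x+y$.

For $j\ne i$, put $S=R\setminus\{i,j\}$. Conditioning on whether $j\in R$ gives
$$2\,\mathsf{DB}_i(V)=\mathbb E\,[v(S+i+j)-v(S)]+\mathbb E\,[v(S+i)-v(S+j)].\tag{1}$$
Exchanging $i$ and $j$ preserves the first term and negates the second. If $i,j$ are symmetric, the second term is zero, which gives ET. If they are linked, the first term is $\mathsf{DB}_{ij}(V/ij)$, which gives BP.

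### The domain

We check that $\mathbb V$ may be taken to contain all elections. Let $V$ have a nonconstant rule. For $S=N$ or $S=\widehat S\neq\emptyset$, let $U_S$ be the quota election on $S$ with the inherited weights and delegations and with quota $\omega(S)$. A coalition wins in $V$ exactly when it contains a winning set $S=\widehat S$. Hence $V$ is the $\vee$-composition of these $U_S$ and of $U_N$, which only supplies the frame. So $V\in\mathbb V$.

On constant rules NP forces $f=0$. If any are missing from $\mathbb V$, add them with $f=0$. This preserves NP, MP, ET and BP. It also preserves SP on a common frame, since $\{v\vee c,\,v\wedge c\}=\{v,c\}$ for constant $c$.

### The recurrence

Let $f$ satisfy the axioms. When the frame is understood, we denote an election by its rule.

**Lemma.** *Let $i,j$ be linked active agents in an election with rule $v$. Put $a(C)=v(C-i)$ and $b(C)=v(C-j)$. Then $a$ and $b$ are rules on the same frame, and*
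$$\boxed{\,2f_i(v)=f_{ij}(v/ij)+f_{ij}(b/ij)-f_{ij}(a/ij).\,}\tag{2}$$

*Proof.* The function $a$ is a rule because $\widehat{C-i}\subseteq\widehat C-i\subseteq C-i$, and likewise for $b$. Define a third rule by $t(C)=v(C)$ if $i,j\in\widehat C$, and $t(C)=0$ otherwise.

All three rules are at most $v$. Removing an agent outside $\widehat C$ does not change $v(C)$, so every coalition that wins in $v$ wins in $a$, $b$ or $t$. Thus $v=(a\vee b)\vee t$. Two applications of SP give
$$f(v)=f(a)+f(b)+f(t)-f\bigl((a\vee b)\wedge t\bigr)-f(a\wedge b).$$

Agents $i,j$ are symmetric in each of the last three rules. Indeed, suppose $C$ contains neither of them. On both $C+i$ and $C+j$, the rule $t$ has value $0$ and the rule $a\wedge b$ has value $v(C)$.

Also, $i$ is a dummy in $a$ and $j$ is a dummy in $b$, so $f_i(a)=f_j(b)=0$ by NP. Subtracting coordinate $j$ from coordinate $i$ and using ET, we obtain
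$$f_i(v)-f_j(v)=f_i(b)-f_j(a).\tag{3}$$

Finally, BP gives
$$f_i(v)+f_j(v)=f_{ij}(v/ij),\qquad f_i(b)=f_{ij}(b/ij),\qquad f_j(a)=f_{ij}(a/ij).$$
Add the first equation to (3) and substitute the other two. ∎

### Uniqueness

We prove $f_i(V)=\mathsf{DB}_i(V)$ by induction on $|N|$. If $i$ is a dummy or a dictator, this follows from NP or MP. That covers $|N|=1$.

Otherwise $i$ is active. She is not the only active agent, since a non-dummy who is the only active agent is a dictator. So $i$ is linked to an active agent $j$. Both $f$ and $\mathsf{DB}$ satisfy (2), and the elections on its right side have $|N|-1$ agents. By induction the two right sides agree, so $f_i(V)=\mathsf{DB}_i(V)$. This proves Theorem 1. ∎

## 4. When the sum principle is redundant

Theorem 1 assumes nothing about how blocs are named. Suppose now that BP holds for every choice of the bloc's name, as long as no other agent of $V/ij$ has that name. This is automatic for an index that satisfies BP and is invariant under renaming agents.

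The following argument is in the spirit of Casajus's redundancy results [4, 5], but it merges only linked agents.

**Theorem 2.** *Under this convention, NP, MP, ET and BP alone characterize $\mathsf{DB}$ on $\mathbb V$.*

*Proof.* Only uniqueness remains to be shown. As before, we may assume that $\mathbb V$ contains all elections. The difference $g=f-\mathsf{DB}$ satisfies NP, ET and BP, and vanishes at dictators. Suppose $g(V)\neq0$. Choose such a $V$ with the fewest agents and, subject to that, the most gurus.

By BP and minimality, $g_i(V)=-g_j(V)$ for all linked $i,j$. Inactive agents are dummies and links connect the active ones, so $g(V)$ is nonzero at every active agent. Consequently:

- no active agent is a dummy or a dictator;
- no two linked active agents are symmetric;
- there are at most two gurus, since signs cannot alternate around a triangle.

A monotone Boolean function that depends on exactly one variable is a dictatorship. One that depends on exactly two is their conjunction or disjunction, and so is symmetric in them. Hence the active agents cannot all be gurus. Choose a non-guru $i$ who delegates directly to a guru $j$.

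Form an election $W$ by adding a new guru $x$, moving half of $j$'s weight to $x$, and using the rule
$$w(C)=\begin{cases}v(C-x)&\text{if }x\in C,\\ v(C-i)&\text{if }x\notin C.\end{cases}$$
Agents $i$ and $x$ are symmetric in $W$. If the bloc of $j$ and $x$ is named $j$, then $W/jx=V$, because $i$'s vote does not count when $j$ is absent. The election $W/ij$ has as many agents as $V$ and one more guru, so $g(W/ij)=0$. Therefore
$$g_j(V)=g_j(W)+g_x(W)=g_j(W)+g_i(W)=g_{ij}(W/ij)=0,$$
a contradiction. ∎

## Appendix. Equilibria on complete networks

In the delegation game of [11] on a complete network, there are $n$ agents of weight $1$ and a quota $\beta\in(n/2,n]$. Agent $i$ has accuracy $q_i\in(1/2,1]$ and chooses any $d(i)\in N$. Her payoff is $\mathsf{DB}_i$ times the accuracy of her guru, or $0$ if she is inactive. The following result is proved in [11] using an iterative algorithm and four lemmas.

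**Theorem 3** [11, Theorem 3]. *This game has a pure Nash equilibrium.*

*Proof.* The case $n=1$ is trivial, so assume $n\ge2$. Order the agents so that $q_1\le\dots\le q_n$, and put $r=\lceil\beta\rceil$. Consider profiles in which some agents, called *followers*, delegate directly to agent $n$, and all others, including $n$, are gurus.

Agent $n$ cannot gain by delegating. Coalitions without her are unaffected, coalitions with her already count all their members, and nobody is more accurate.

Fix $i<n$, and let $m$ be the number of followers other than $i$. Nobody delegates to $i$. So $2^{n-1}\mathsf{DB}_i$ counts the sets $C\subseteq N-i$ that contain the rest of her chain and satisfy $|\widehat C|=r-1$. Splitting according to whether $n\in C$ gives the following counts, where out-of-range binomial coefficients are zero.

| Choice of $i$ | Count |
|---|---|
| agent $n$ | $P=\binom{n-2}{r-2}$ |
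| herself | $G_m=P+2^m\binom{n-2-m}{r-1}$ |
| another follower | $\binom{n-3}{r-3}$ |
| a guru other than $i,n$ | $\binom{n-3}{r-3}+2^m\binom{n-3-m}{r-2}$ |

For $1\le s\le2\ell$ we have $\binom{s-1}{\ell}=(1-\ell/s)\binom s\ell\le\frac12\binom s\ell$. Since $n-3\le2(r-2)$, applying this $m$ times gives $2^m\binom{n-3-m}{r-2}\le\binom{n-3}{r-2}$. By Pascal's rule, the last two counts are at most $P$. So $i$ has a best response among the first two choices, and she need only compare $q_nP$ with $q_iG_m$.

Let $k$ be the least integer in $\{0,\dots,n-2\}$ with $q_{k+1}G_k\ge q_nP$, or let $k=n-1$ if there is none. Make agents $1,\dots,k$ the followers. Each follower $i$ has $q_iG_{k-1}\le q_kG_{k-1}<q_nP$. Each guru $i<n$ has $q_iG_k\ge q_{k+1}G_k\ge q_nP$. Nobody gains by deviating. ∎
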